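# Area Laws for Tensor Network States and Channels without Local Purification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix product density operators are the standard description of mixed states of spin chains. They are known to obey an area law when they admit a local purification of small bond dimension, but such a purification need not exist. It has remained open whether the bond dimension of the operator itself bounds its mutual information. We show that it does, on any graph and with the optimal constant: a state of operator Schmidt rank $r$ has mutual information at most $\log r$. More generally, a bipartite channel of operator Schmidt rank $r$ is dominated by $r$ times a product of local channels, and so raises the mutual information of any input by at most $\log r$. We also construct a dilation of the channel that raises entanglement by $O(\sqrt r\log r)$, and we bound the entanglement of the canonical purification of a state by $O(\sqrt r\log^2 r)$. Consequently, all matrix product states of mixed type have purifications obeying an entropic area law, and all matrix product channels preserve the area law. No bound depends on the dimensions of the systems.

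## 1 Introduction

We study how much correlation a mixed quantum state can carry across a cut when it is a short sum of product operators,
$$\rho=\sum_{k=1}^r A_k\otimes B_k. \tag{1.1}$$
The least such $r$ is the *operator Schmidt rank* of $\rho$. The main example is a density operator written as a tensor network of bond dimension $\chi$, called a *matrix product density operator* (MPDO) in one dimension. If a region $A$ is joined to its complement by $|\partial A|$ bonds, then (1.1) holds with $r\le\chi^{|\partial A|}$. We would like to deduce an *area law*: a bound on correlations that is proportional to $|\partial A|$ and independent of the size of the system.

For pure states this is immediate, because the Schmidt rank bounds the entanglement entropy. For mixed states the factors in (1.1) need not be positive, and the terms may cancel. The usual remedy is to assume that $\rho$ has a purification which is itself a tensor network of small bond dimension. Under this assumption, Wolf et al. (2008) proved an area law for the mutual information, and Scalet et al. (2021) extended it to measured Rényi divergences.

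The assumption is a real restriction. De las Cuevas et al. (2013) found states of operator Schmidt rank three whose purifications require arbitrarily large Schmidt rank. These examples have been taken to show that the operator Schmidt rank does not bound the entanglement of purification (De las Cuevas, Drescher and Netzer, 2019). The area law for general MPDOs has stayed open, although its saturation is a basic notion in their renormalization theory (Cirac et al., 2017). Stucchi et al. (2026) record that "for a generic MPDO, it is not known whether the mutual information is bounded solely in terms of the bond dimension". They therefore define the area law through purifications, and prove that locally purified channels preserve it.

In this article we remove the assumption, for states and for channels. The main step writes a dual expression for the correlations as the trace of a contraction of rank at most $r$. This bounds a state by $r$ times a product state, and a fixed point argument does the same for channels.

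Several earlier results are close to this step. In the classical case the corresponding bound by the rank is known, and it has an analogue in general probabilistic theories (Matsumoto and Kimura, 2018). Beigi (2013) showed that the operator Schmidt coefficients of a suitably normalised state are at most one. Our bound on the Rényi divergence of order two is a short step from his theorem. Arad, Firanko and Jain (2023) used approximations of low Schmidt rank to bound the smoothed max-information of degenerate ground spaces. For unitary channels, bounds in terms of the Schmidt rank are due to Bennett et al. (2003).

Our contributions are the following.

1. We prove $I(A:B)\le\log r$ for every state, which settles the question above. The bound is attained for every $r$, and it also holds for the max-information.

2. We show that a channel of operator Schmidt rank $r$ is at most $r$ times a product channel in the completely positive order. Hence every tensor network channel preserves the area law for mutual information.

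3. We bound the mutual information of states that are merely close to operators of low operator Schmidt rank. The approximating operators need not be positive.

4. We show that the entanglement of purification and of formation are bounded by a function of $r$ alone, and so is their increase under a channel. A similar bound holds for the canonical purification. In one dimension these are area laws. We do not know whether their dependence on $r$ is optimal.

## 2 Mathematical Background

All Hilbert spaces are complex and finite-dimensional, and logarithms are natural. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The operator Schmidt rank of $X$ is denoted by $\operatorname{osr}(X)$. If $X$ is Hermitian, a shortest expansion can be chosen with Hermitian factors. Linear maps acting on one factor do not increase $\operatorname{osr}$.

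A channel $\mathcal N$ from $AB$ to $A'B'$ has the Choi matrix $J(\mathcal N)=\sum_{ij}|i\rangle\langle j|\otimes\mathcal N(|i\rangle\langle j|)$. We define $\operatorname{osr}(\mathcal N)$ as its operator Schmidt rank across $AA':BB'$. We write $\mathcal N\le\mathcal M$ if $J(\mathcal N)\le J(\mathcal M)$, that is, if $\mathcal M-\mathcal N$ is completely positive. A state is a channel with trivial input.

With $D$ the relative entropy, the mutual information and the max-information are
$$I(A:B)=\min_{\sigma_A,\sigma_B}D(\rho\,\|\,\sigma_A\otimes\sigma_B),\qquad I_{\max}(A:B)=\log\min\{\lambda:\ \rho\le\lambda\,\rho_A\otimes\sigma_B\text{ for some state }\sigma_B\}.$$
The first minimum is over states and is attained at the marginals. Operator monotonicity of the logarithm gives
$$\pi\le\lambda\pi'\quad\Longrightarrow\quad D(\omega\|\pi')\le D(\omega\|\pi)+\log\lambda. \tag{2.1}$$
In particular $I\le I_{\max}$. The sandwiched Rényi divergence $\widetilde D_\alpha$ is non-decreasing in $\alpha$ (Müller-Lennert et al., 2013), and $\widetilde D_2(\rho\|\pi)=\log\operatorname{tr}(\rho\,\pi^{-1/2}\rho\,\pi^{-1/2})$.

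Let $E(\psi)$ be the entanglement entropy of a bipartite unit vector. We use three extensions to mixed states.

- The *entanglement of formation* $E_F(\rho)$ is the least average of $E$ over pure state decompositions of $\rho$.
- The *entanglement of purification* $E_P(\rho)$ is the infimum of $E$ over purifications whose purifying system is split between the two parties (Terhal et al., 2002).
- The *reflected entropy* is $S_R(\rho)=E(\sqrt\rho)$ (Dutta and Faulkner, 2021). Here the *canonical purification* $\sqrt\rho$ is viewed as a unit vector in $\mathrm{HS}(A)\otimes\mathrm{HS}(B)$, where $\mathrm{HS}$ denotes the space of operators with the Hilbert–Schmidt inner product.

They satisfy $E_F\le E_P\le S_R$.

For Hermitian $X$ on $AB$, $U$ on $A$ and $W$ on $B$, define the *partial inner products*
$$T_1(X,U)=\operatorname{tr}_A[(U\otimes1)X],\qquad T_2(X,W)=\operatorname{tr}_B[X(1\otimes W)].$$
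Each is positive semi-definite when both of its arguments are. We take this formalism from Masak, Sarkar and Panaretos (2020, Definition 2 and Lemma 1), who alternate $T_1$ and $T_2$ to compute expansions of the form (1.1) for covariance operators.

## 3 Methodology

### 3.1 Domination by Product Operators

The first result converts a bound on the rank into an operator inequality.

**Proposition 1.** *Let $X,Y$ be Hermitian operators on $AB$ with $-Y\le X\le Y$ and $\operatorname{osr}(X)\le r$. Put $Y_A=\operatorname{tr}_BY$.*

1. *If $Z\ge0$ and $T_1(Z,Y_A)\le 1$, then $\operatorname{tr}(XZ)\le r$.*
2. *There is a state $\sigma_B$ such that $X\le r\,Y_A\otimes\sigma_B$.*

The first part holds because $\operatorname{tr}(XZ)$ is the trace of the map $W\mapsto T_1(X,T_2(Z,W))$. This map has rank at most $r$ and contracts the trace norm. The second part is the semidefinite dual of the first.

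Applied to a Choi matrix, Proposition 1 gives a dominating product of completely positive maps, but the second factor need not preserve the trace. We repair this by choosing a weight on the input $B$ through a fixed point theorem.

**Theorem 1.** *If $\mathcal N$ is a channel from $AB$ to $A'B'$ with $\operatorname{osr}(\mathcal N)\le r$, then there are channels $\Lambda_A$ and $\Lambda_B$ such that*
$$\mathcal N\le r\,\Lambda_A\otimes\Lambda_B .$$

No restriction on signalling between the parties is needed.

### 3.2 Square Roots of Banded Operators

By Theorem 1, the channel $\mathcal N$ is obtained from a product isometry by applying $\sqrt K$ to the environment, where $0\le K\le r$ and $\operatorname{osr}(K)\le r$. The rank of $\sqrt K$ may be arbitrarily large. We control its effect through a grading in which $K$ is block tridiagonal.

**Lemma 1.** *Let $\Pi_0,\Pi_1,\dots$ be mutually orthogonal projections summing to the identity, and put $M=\sum_n n\Pi_n$. Let $K\ge0$ satisfy $\Pi_mK\Pi_n=0$ whenever $|m-n|\ge2$. Then, for every vector $\xi$,*
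$$\big|\langle\sqrt K\xi,M\sqrt K\xi\rangle-\langle K\xi,M\xi\rangle\big|\le2\|K\|^{1/2}\,\|\xi\|\,\|\sqrt K\xi\|.$$

No lower bound on $K$ is required. In this respect the lemma resembles the theorem that a smooth non-negative matrix function has a Lipschitz square root (Phillips and Sarason, 1968). Grading by the length of words in the local factors of $K$ turns it into an entropy bound.

**Proposition 2.** *Let $K\ge0$ be a bipartite operator with $\operatorname{osr}(K)\le r$. Let $P=P_A\otimes P_B$ be a product projection with $PKP=P$. For every unit vector $\xi$ in the range of $P$, the vector $\sqrt K\xi$ has unit norm and*
$$E(\sqrt K\xi)\le E(\xi)+(2\|K\|^{1/2}+1)\log(4r)+\log2 .$$

## 4 Area Laws

### 4.1 Mutual Information

Below, $\tilde A$ and $\tilde B$ are arbitrary ancillas on which the channel acts trivially.

**Theorem 2.**

1. *If $\rho$ is a state with $\operatorname{osr}(\rho)\le r$, then $I(A:B)\le I_{\max}(A:B)\le\log r$. Moreover, $\widetilde D_\alpha(\rho\|\rho_A\otimes\rho_B)\le\log r$ for $1/2\le\alpha\le2$.*
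2. *If $\mathcal N$ is a channel with $\operatorname{osr}(\mathcal N)\le r$, then for every input state $\omega$,*
$$I(\tilde AA':B'\tilde B)_{\mathcal N(\omega)}\le I(\tilde AA:B\tilde B)_\omega+\log r .$$

Cutting the bonds that leave a region gives the area law.

**Corollary 1.** *A density operator given by a tensor network of bond dimension $\chi$, on any graph, satisfies $I(A:A^c)\le|\partial A|\log\chi$ for every region $A$. A channel given by such a network increases $I(A:A^c)$ by at most $|\partial A|\log\chi$.*

A purification of bond dimension $\kappa$ gives $\chi\le\kappa^2$. Corollary 1 therefore contains the bound $2|\partial A|\log\kappa$ of Wolf et al. (2008), with the same constant.

### 4.2 States of Approximately Low Rank

In computations a state is usually only approximated by a tensor network, and truncation destroys positivity. Since Proposition 1 allows Hermitian operators, the area law survives.

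**Theorem 3.** *For a state $\rho$, let $\varepsilon_j=\min\{\|\rho-X\|_1: X\text{ Hermitian},\ \operatorname{osr}(X)\le2^j\}$ and $\ell=\sum_{j\ge0}\varepsilon_j$. Then*
$$I(A:B)\le\ell\log2+4\log(\ell+3)+2 .$$

For example, if the error at rank $r$ is at most $(r_0/r)^c$, then $I(A:B)\le(1+o(1))\log r_0$ as $r_0\to\infty$ with $c>0$ fixed. Continuity bounds for the entropy would introduce the logarithm of the dimension here. Theorem 3 complements the result of Guth Jarkovský et al. (2020), who deduce MPDO approximations from an area law for the Rényi entanglement of purification.

### 4.3 Entanglement

Put $g(r)=(2\sqrt r+1)\log(4r)+\log2$.

**Theorem 4.** *A channel with $\operatorname{osr}(\mathcal N)\le r$ has a Stinespring isometry $V_{\mathcal N}:AB\to(A'E_A)(B'E_B)$ such that*
$$E(V_{\mathcal N}\varphi)\le E(\varphi)+g(r)$$
*for every unit vector $\varphi$ on $\tilde AA:B\tilde B$. Consequently, for every input $\omega$,*
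$$E_P(\mathcal N(\omega))\le E_P(\omega)+g(r),\qquad E_F(\mathcal N(\omega))\le E_F(\omega)+g(r).$$
*In particular, a state with $\operatorname{osr}(\rho)\le r$ has $E_F(\rho)\le E_P(\rho)\le g(r)$.*

The purification supplied by Theorem 4 depends on the cut. For states, one further logarithm allows us to use the canonical purification, which does not.

**Theorem 5.** *There is an absolute constant $C$ such that $S_R(\rho)\le C\sqrt r\,\log^2(2r)$ whenever $\operatorname{osr}(\rho)\le r$.*

An interval of a chain has $|\partial A|\le2$. Thus every MPDO has a single purification whose entanglement entropy is $O(\chi\log^2(2\chi))$ on all intervals, whatever the length of the chain and the local dimension.

**Remark 1.** We do not know whether $\sqrt r$ in Theorems 4 and 5 can be replaced by a power of $\log r$. As they stand, these two theorems give area laws only in one dimension. Theorems 1–3 have no such limitation.

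## 5 Demonstration on Examples

The state $r^{-1}\sum_{k=1}^r|kk\rangle\langle kk|$ has operator Schmidt rank $r$ and mutual information $\log r$. So the factor $r$ in Theorem 1 and the bounds in Theorem 2 are optimal for every $r$. Taking $r=2^n$ gives $\ell\le n$, so the leading constant in Theorem 3 is also optimal.

Equality is not confined to classical states. A maximally entangled state of Schmidt rank $d$ has $r=d^2$ and $I=2\log d$. The swap of two $d$-level systems has $r=d^4$, and it creates mutual information $4\log d$ when each input is maximally entangled with a local ancilla.

The restriction $\alpha\le2$ in Theorem 2 is necessary, as Scalet et al. (2021) observed in their setting. Two equal bits with bias $p$ have $r=2$ and
$$\widetilde D_\alpha(\rho\|\rho_A\otimes\rho_B)=\frac{1}{\alpha-1}\log\big(p^{2-\alpha}+(1-p)^{2-\alpha}\big),$$
which diverges as $p\to0$ when $\alpha>2$.

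Finally, the states of De las Cuevas et al. (2013) have $r=3$ and unbounded purification rank. Our theorems give $I\le\log3$ and $E_P\le g(3)<12$ for all of them. It is the rank of their purifications that diverges, while the entropy stays bounded.

## 6 Appendices

Appendix A proves the results of Section 3. Appendix B treats the mutual information, and Appendix C treats entanglement.

### A Proofs of the Results in Section 3

**Proof of Proposition 1.** Write $X=\sum_{k=1}^rA_k\otimes B_k$ with Hermitian factors. On the real space of Hermitian operators on $B$, consider
$$\mathcal T(W)=T_1\big(X,T_2(Z,W)\big)=\sum_{k=1}^r\operatorname{tr}[Z(A_k\otimes W)]\,B_k .$$
This map has rank at most $r$. Its trace is $\sum_k\operatorname{tr}[Z(A_k\otimes B_k)]=\operatorname{tr}(XZ)$.

Let $W\ge0$. Then $U=T_2(Z,W)\ge0$, so $-T_1(Y,U)\le\mathcal T(W)\le T_1(Y,U)$. Testing these inequalities against the spectral projections of $\mathcal T(W)$ gives
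$$\|\mathcal T(W)\|_1\le\operatorname{tr}T_1(Y,U)=\operatorname{tr}[Z(Y_A\otimes W)]=\operatorname{tr}[W\,T_1(Z,Y_A)]\le\operatorname{tr}W .$$
Splitting a Hermitian $W$ into its positive and negative parts shows that $\mathcal T$ contracts the trace norm. Its powers are therefore bounded, and all its complex eigenvalues have modulus at most one. At most $r$ of them are non-zero, counted with multiplicity. This proves the first part.

For the second part, $-Y\le X\le Y$ implies $\ker Y\subset\ker X$. We may therefore restrict $A$ to the support of $Y_A$. The semidefinite program
$$\min\{\operatorname{tr}W:\ W\ge0,\ Y_A\otimes W\ge X\}$$
is then strictly feasible, and its minimum is attained. By strong duality its value equals
$$\sup\{\operatorname{tr}(XZ):\ Z\ge0,\ T_1(Z,Y_A)\le1\},$$
which is at most $r$. Add a positive operator to the optimal $W$ so that its trace is $r$, and put $\sigma_B=W/r$. ∎

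**Proof of Theorem 1.** Let $J=J(\mathcal N)$ and $d=\dim B$. For a state $\tau$ on $B$, put
$$J_\tau=\operatorname{tr}_{BB'}[\tau^{1/2}J\tau^{1/2}].$$
This operator is positive and linear in $\tau$, and $\operatorname{tr}_{A'}J_\tau=1$. It is thus the Choi matrix of a channel from $A$ to $A'$. For $W$ on $BB'$, write $W_B=\operatorname{tr}_{B'}W$, and define
$$\mathcal W(\tau)=\{W\ge0:\ J\le J_\tau\otimes W,\ \operatorname{tr}(\tau W_B)\le r\}.$$
Suppose $\tau$ is invertible. Proposition 1 with $X=Y=\tau^{1/2}J\tau^{1/2}$ gives a state $\sigma$ with $X\le rJ_\tau\otimes\sigma$. Hence $r\tau^{-1/2}\sigma\tau^{-1/2}\in\mathcal W(\tau)$, and $\mathcal W(\tau)$ is non-empty.

Fix $0<\epsilon\le1/2$. Let $\mathcal S$ be the set of states $(1-\epsilon)\omega+\epsilon 1/d$, where $\omega$ is a state on $B$. For $\tau\in\mathcal S$, the set $\mathcal W(\tau)$ lies in the compact convex set $\mathcal C=\{W\ge0:\operatorname{tr}W\le rd/\epsilon\}$. On $\mathcal S\times\mathcal C$, the set-valued map
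$$(\tau,W)\longmapsto\Big(\operatorname*{arg\,max}_{\tau'\in\mathcal S}\operatorname{tr}(\tau'W_B)\Big)\times\mathcal W(\tau)$$
has non-empty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(\tau,W)$. At this point $J\le J_\tau\otimes W$, and every state $\omega$ satisfies
$$(1-\epsilon)\operatorname{tr}(\omega W_B)\le\operatorname{tr}(\tau W_B)\le r.$$
Thus $W_B\le r/(1-\epsilon)$.

Let $\epsilon\to0$ along a convergent subsequence of the fixed points. We obtain a state $\tau$ and $W\ge0$ with $J\le J_\tau\otimes W$ and $W_B\le r$. For any state $\omega'$ on $B'$, the operator $W+(r1-W_B)\otimes\omega'$ dominates $W$ and is $r$ times the Choi matrix of a channel. ∎

**Proof of Lemma 1.** Put $Q=\sqrt K$. We begin with a block Cholesky factorisation. Let $F_n$ be the span of the ranges of $Q\Pi_m$ for $m\le n$, with $F_n=\{0\}$ for $n<0$. Let $\Theta_n$ be the projection onto $F_n\ominus F_{n-1}$.

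The range of $Q\Pi_n$ lies in $F_n$. It is orthogonal to $F_{n-2}$, because $\Pi_mK\Pi_n=0$ for $m\le n-2$. Therefore $Q\Pi_n=(\Theta_n+\Theta_{n-1})Q\Pi_n$. With $\widetilde M=\sum_nn\Theta_n$, this gives
$$QM=\widetilde MQ+L,\qquad L=\sum_n\Theta_{n-1}Q\Pi_n .$$
Orthogonality of the two families of projections gives $\|L\|\le\|Q\|$.

Let $G=QM-MQ$. Since $\widetilde M$ is Hermitian,
$$QG+GQ=KM-MK=QL-L^*Q .$$
In an eigenbasis of $Q$, with eigenvalues $q_i$, it follows that
$$(QG)_{ij}=q_iL_{ij}-\frac{q_iq_j}{q_i+q_j}(L+L^*)_{ij},$$
where the fraction is read as zero if $q_i=q_j=0$. Equivalently,
$$QG=QL-\int_0^\infty Qe^{-uQ}(L+L^*)Qe^{-uQ}\,du .$$
The quantity to be bounded is $|\langle\xi,QG\xi\rangle|$. Since $\int_0^\infty\|Qe^{-uQ}\xi\|^2du=\langle\xi,Q\xi\rangle/2$, it is at most
$$\|L\|\,\|Q\xi\|\,\|\xi\|+\|L\|\langle\xi,Q\xi\rangle\le2\|Q\|\,\|\xi\|\,\|Q\xi\| .\qquad∎$$

**Proof of Proposition 2.** The identity $PKP=P$ gives $\|\sqrt K\xi\|=1$. Write $K=\sum_{k=1}^ra_k\otimes b_k$ with Hermitian factors. Take a Schmidt decomposition $\xi=\sum_i\sqrt{\lambda_i}\,e_i\otimes f_i$ with all $\lambda_i>0$, and note that $P_Ae_i=e_i$. Put
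$$\beta=\log(4r),\qquad j_i=\lceil\beta^{-1}\log(1/\lambda_i)\rceil .$$

Consider words $w$ in the $2r$ operators $P_Aa_k$ and $(1-P_A)a_k$, including the empty word. With $|w|$ the length of $w$, define
$$\mathcal A_n=\operatorname{span}\{we_i:\ |w|+j_i\le n\},\qquad\mathcal A=\bigcup_n\mathcal A_n .$$
Each spanning vector lies in the range or the kernel of $P_A$. Hence $P_A\mathcal A_n\subset\mathcal A_n$. Also $a_k\mathcal A_n\subset\mathcal A_{n+1}$.

We may therefore restrict the first factor to $\mathcal A$, since the resulting subspace contains $\xi$ and is invariant under $K$. Let $\Pi_n$ project onto $\mathcal A_n\ominus\mathcal A_{n-1}$, and put $M=\sum_nn\Pi_n$, acting on the first factor. Being Hermitian and raising the level by at most one, $K$ is block tridiagonal.

The operator $M$ commutes with $P_A$, so $M\xi$ lies in the range of $P$. Thus $\langle K\xi,M\xi\rangle=\langle\xi,M\xi\rangle$. Moreover $e_i\in\mathcal A_{j_i}$, so
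$$\langle\xi,M\xi\rangle\le\sum_i\lambda_ij_i\le E(\xi)/\beta+1 .$$
Lemma 1 now gives
$$\langle\sqrt K\xi,M\sqrt K\xi\rangle\le E(\xi)/\beta+1+2\|K\|^{1/2}. \tag{A.1}$$

Counting words gives $\operatorname{rank}\Pi_n\le\sum_{i:\,j_i\le n}(2r)^{n-j_i}$. Therefore
$$\operatorname{tr}_{\mathcal A}e^{-\beta M}\le\sum_ie^{-\beta j_i}\sum_{t\ge0}\Big(\frac{2r}{4r}\Big)^t\le2\sum_i\lambda_i=2 .$$
By the Gibbs variational principle, every state $\omega$ on $\mathcal A$ has entropy at most $\beta\operatorname{tr}(\omega M)+\log2$. Apply this to the marginal of $\sqrt K\xi$ and use (A.1). ∎

### B Proofs of the Results on Mutual Information

**Proof of Theorem 2.** Proposition 1 with $X=Y=\rho$ gives $\rho\le r\rho_A\otimes\sigma_B$. This is the bound on $I_{\max}$.

Next let $\pi=\rho_A\otimes\rho_B$ and $Z=\pi^{-1/2}\rho\,\pi^{-1/2}$, with inverses taken on supports. Then $Z\ge0$ and
$$T_1(Z,\rho_A)=\rho_B^{-1/2}\rho_B\,\rho_B^{-1/2}\le1.$$
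Hence $\widetilde D_2(\rho\|\pi)=\log\operatorname{tr}(\rho Z)\le\log r$. Smaller orders follow by monotonicity.

For the second part, put $\pi=\omega_{\tilde AA}\otimes\omega_{B\tilde B}$. Theorem 1 gives $\mathcal N(\pi)\le r\pi'$, where $\pi'=\Lambda_A(\omega_{\tilde AA})\otimes\Lambda_B(\omega_{B\tilde B})$ is a product state. By (2.1) and data processing, the mutual information of the output is at most
$$D(\mathcal N(\omega)\|\pi')\le D(\mathcal N(\omega)\|\mathcal N(\pi))+\log r\le D(\omega\|\pi)+\log r .\qquad∎$$

**Proof of Theorem 3.** We use the formula of Frenkel (2023), in the form given by Hirche and Tomamichel (2024). For states $\rho$ and $\pi$,
$$D(\rho\|\pi)=\int_1^\infty\Big(\frac{\operatorname{tr}(\rho-\gamma\pi)_+}{\gamma}+\frac{\operatorname{tr}(\pi-\gamma\rho)_+}{\gamma^2}\Big)d\gamma . \tag{B.1}$$

Let $X_j$ attain $\varepsilon_j$. Comparison with $X=0$ gives $\varepsilon_j\le1$, so $\|X_j\|_1\le2$. By Proposition 1 with $Y=|X_j|$, there are states $\alpha_j,\sigma_j$ with $X_j\le2^{j+1}\alpha_j\otimes\sigma_j$. Put
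$$w_j=\frac1{(j+1)(j+2)},\qquad\pi=\Big(\sum_jw_j\alpha_j\Big)\otimes\Big(\sum_jw_j\sigma_j\Big),\qquad\gamma_j=2^{j+1}w_j^{-2}.$$
Then $\pi$ is a product state and $X_j\le\gamma_j\pi$. For $\gamma\ge\gamma_j$, it follows that
$$\operatorname{tr}(\rho-\gamma\pi)_+\le\operatorname{tr}(\rho-X_j)_+\le\varepsilon_j .$$

Both numerators in (B.1) are at most one, and $\gamma_0=8$. Therefore
$$I(A:B)\le1+\log8+\sum_j\varepsilon_j\log\frac{\gamma_{j+1}}{\gamma_j}=1+\log8+\ell\log2+2\sum_j\varepsilon_j\log\frac{j+3}{j+1}.$$
The logarithms in the last sum decrease with $j$, and $0\le\varepsilon_j\le1$. With $N=\lceil\ell\rceil$, that sum is at most
$$\sum_{j<N}\log\frac{j+3}{j+1}=\log\frac{(N+1)(N+2)}2\le\log\frac{(\ell+3)^2}{2}.$$
The claim follows because $1+\log2<2$. ∎

### C Proofs of the Results on Entanglement

**Proof of Theorem 4.** Take $\Lambda_A,\Lambda_B$ from Theorem 1. We make explicit the Radon–Nikodym derivative of $\mathcal N$ with respect to their product (Belavkin and Staszewski, 1986).

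Choose linearly independent Kraus operators $(L_\mu)$ for $\Lambda_A$ and $(L'_\nu)$ for $\Lambda_B$. Let $G_A$ and $G_B$ be the matrices whose columns are their vectorisations. Then $G=G_A\otimes G_B$ is injective and $J(\Lambda_A\otimes\Lambda_B)=GG^*$. Since $0\le J(\mathcal N)\le rGG^*$, we have
$$J(\mathcal N)=GHG^*,\qquad H=G^+J(\mathcal N)(G^+)^*,$$
where $G^+=G_A^+\otimes G_B^+$ is the Moore–Penrose inverse. The operator $H$ satisfies $0\le H\le r$ and $\operatorname{osr}(H)\le r$, and so does its transpose $K=H^{\mathsf T}$.

Let $V_A=\sum_\mu L_\mu\otimes|\mu\rangle$ and $V_B=\sum_\nu L'_\nu\otimes|\nu\rangle$. These are isometries with environments $E_A$ and $E_B$. Regard $K$ as acting on $E_AE_B$, and put
$$V_{\mathcal N}=\sqrt K\,(V_A\otimes V_B).$$
Expanding in the Kraus operators shows that $\mathcal N(X)=\operatorname{tr}_{E_AE_B}V_{\mathcal N}XV_{\mathcal N}^*$. Since $\mathcal N$ preserves the trace, $V_{\mathcal N}$ is an isometry. Equivalently, $PKP=P$ for $P=V_AV_A^*\otimes V_BV_B^*$.

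Apply Proposition 2 to $\xi=(V_A\otimes V_B)\varphi$, with the ancillas included in the two factors. As $E(\xi)=E(\varphi)$ and $\|K\|\le r$, this proves the first claim.

Applying $V_{\mathcal N}$ to a purification of $\omega$ gives a purification of $\mathcal N(\omega)$, which proves the bound on $E_P$. For $E_F$, apply $V_{\mathcal N}$ to each vector in an optimal decomposition of $\omega$. Then use that $E_F$ is convex and does not increase under local partial traces. The statement about states is the case of trivial input. ∎

**Proof of Theorem 5.** Take $\sigma_B$ with $\rho\le r\rho_A\otimes\sigma_B$, and restrict to supports so that $\rho_A$ and $\sigma_B$ are invertible. Obtain $\Gamma_A$ from $\rho_A$ by rounding each eigenvalue up to an integer power of two. Put $\Gamma=\Gamma_A\otimes\sigma_B$, so that $\rho\le r\Gamma$ and $\operatorname{tr}\Gamma\le2$. Fix $0<s\le1$.

*Step 1: regularisation.* Let $P_l$ be the spectral projection of $\Gamma_A$ for the eigenvalue $2^l$. For $X$ on $A$ or on $AB$, put $X^{(k)}=\sum_lP_{l+k}XP_l$. This is the $k$-th Fourier coefficient of $t\mapsto U_tXU_t^*$, where $U_t=\sum_le^{ilt}P_l$. In particular,
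$$\|X^{(k)}\|\le\|X\|,\qquad\Gamma_AX^{(k)}\Gamma_A^{-1}=2^kX^{(k)}.$$

Following Guth Jarkovský et al. (2020), choose an Auerbach basis, in trace norm, of the real span of the right factors in a shortest Hermitian expansion of $\rho$. By the Hahn–Banach theorem, this gives
$$\rho=\sum_{j\le r}A_j\otimes B_j,\qquad\|B_j\|_1\le1,\qquad A_j=T_2(\rho,W_j),$$
with $W_j$ Hermitian and $\|W_j\|\le1$. Then $-\Gamma_A\le A_j\le\Gamma_A$, so $A_j=\Gamma_A^{1/2}a_j\Gamma_A^{1/2}$ with $\|a_j\|\le1$. It follows that
$$A_j^{(k)}=2^{-k/2}\,\Gamma_Aa_j^{(k)}=2^{k/2}a_j^{(k)}\Gamma_A,\qquad\text{and hence}\qquad\|\rho^{(k)}\|_1\le2r\,2^{-|k|/2}.$$

Put $m=\lceil r/s\rceil$ and
$$\tilde\rho=s\Gamma+\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)\rho^{(k)} .$$
The sum is an average of the states $U_t\rho U_t^*$ against the Fejér kernel, and $U_t$ commutes with $\Gamma$. Therefore
$$s\Gamma\le\tilde\rho\le2r\Gamma,\qquad\operatorname{tr}\tilde\rho\le3,\qquad\|\rho-\tilde\rho\|_1\le2s+\frac{2r}m\sum_k|k|2^{-|k|/2}\le35s .$$
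The inequality $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$ (Powers and Størmer, 1970) gives
$$\|\sqrt\rho-\sqrt{\tilde\rho}\|_2^2\le35s. \tag{C.1}$$

*Step 2: a grading.* On $\mathrm{HS}(A)\otimes\mathrm{HS}(B)$, define the positive operators
$$K:X\mapsto\tilde\rho X\Gamma^{-1},\qquad\Delta:X\mapsto\Gamma X\Gamma^{-1},$$
and let $\xi=\Gamma^{1/2}$. Then $s\Delta\le K\le2r\Delta$ and $\sqrt K\xi=\sqrt{\tilde\rho}$. Moreover,
$$\|\xi\|_2^2\le2,\qquad\|K\xi\|_2^2=\operatorname{tr}(\tilde\rho\,\Gamma^{-1}\tilde\rho)\le2r\operatorname{tr}\tilde\rho\le6r .$$

Let $\mathcal A_n\subset\mathrm{HS}(A)$ be spanned by the images of $\Gamma_A^{1/2}$ under at most $n$ of the maps
$$X\mapsto A_j^{(k)}X\Gamma_A^{-1},\qquad j\le r,\ |k|<m.$$
Then $\dim\mathcal A_n\le(2rm)^n$. Each spanning vector is zero or an eigenvector of $X\mapsto\Gamma_AX\Gamma_A^{-1}$.

Restrict the first factor to $\bigcup_n\mathcal A_n$, and define $M$ from these subspaces as in the proof of Proposition 2. Then $M\xi=0$, the operator $M$ commutes with $\Delta$, and $K$ is block tridiagonal.

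*Step 3: exponential decay.* We use the method of Combes and Thomas (1973). The off-diagonal part of $K$ is
$$K_{\mathrm{off}}=\tfrac12\big(K-(-1)^MK(-1)^M\big)\ge-r\Delta .$$
Put $\theta=\sqrt{s/r}\le1$ and $K_\theta=e^{\theta M}Ke^{-\theta M}$. Since $\cosh\theta-1\le\theta^2$,
$$\tfrac12(K_\theta+K_\theta^*)=K+(\cosh\theta-1)K_{\mathrm{off}}\ge(s-r\theta^2)\Delta=0 .$$
Hence $\|(K_\theta+t^2)^{-1}\|\le t^{-2}$ and $\|K_\theta(K_\theta+t^2)^{-1}\|\le1$ for all $t>0$.

The vector $K\xi$ lies in levels zero and one, so $\|K_\theta\xi\|_2\le e\sqrt{6r}$. The formula $\sqrt K=\frac2\pi\int_0^\infty K(K+t^2)^{-1}dt$ now gives
$$\|e^{\theta M}\sqrt K\xi\|_2\le\frac2\pi\int_0^\infty\min\Big\{\|\xi\|_2,\frac{\|K_\theta\xi\|_2}{t^2}\Big\}dt=\frac4\pi\big(\|\xi\|_2\,\|K_\theta\xi\|_2\big)^{1/2}\le4r^{1/4}.$$

Take $n=\lceil\theta^{-1}\log(r/s)\rceil$. The component of $\sqrt{\tilde\rho}$ orthogonal to $\mathcal A_n\otimes\mathrm{HS}(B)$ has squared norm at most $16\sqrt r\,e^{-2\theta n}\le16s$. Together with (C.1), this places $\sqrt\rho$ within squared distance $100s$ of a vector of Schmidt rank at most $R(s)=(2rm)^n$. For an absolute constant $C_0$,
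$$\log R(s)\le C_0\sqrt{r/s}\,\log^2(2r/s).$$

*Step 4: the entropy.* Put $R_j=R(2^{-j})$ for $j\ge0$, and $R_{-1}=0$. Arrange the squared Schmidt coefficients of $\sqrt\rho$ in decreasing order, and let $\mu_j$ be the sum of those with index in $(R_{j-1},R_j]$. By Step 3 and the Eckart–Young theorem, $\mu_j\le200\cdot2^{-j}$.

The weights $2^{-j-1}/R_j$, assigned to the indices of the $j$-th group, have total mass at most one. Gibbs' inequality therefore yields
$$S_R(\rho)\le\sum_j\mu_j\big(\log R_j+(j+1)\log2\big)\le200\sum_j2^{-j}\Big(C_0\,2^{j/2}\sqrt r\,\log^2(2^{j+1}r)+j+1\Big)\le C\sqrt r\log^2(2r).\qquad∎$$

## References

Arad, I., Firanko, R. and Jain, R. (2023). Area law for the maximally mixed ground state in degenerate 1D gapped systems. arXiv:2310.19028.

Beigi, S. (2013). A new quantum data processing inequality. *J. Math. Phys.* **54**, 082202.

Belavkin, V. P. and Staszewski, P. (1986). A Radon–Nikodym theorem for completely positive maps. *Rep. Math. Phys.* **24**, 49–55.

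Bennett, C. H., Harrow, A. W., Leung, D. W. and Smolin, J. A. (2003). On the capacities of bipartite Hamiltonians and unitary gates. *IEEE Trans. Inform. Theory* **49**, 1895–1911.

Cirac, J. I., Pérez-García, D., Schuch, N. and Verstraete, F. (2017). Matrix product density operators: renormalization fixed points and boundary theories. *Ann. Physics* **378**, 100–149.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* **34**, 251–270.

De las Cuevas, G., Drescher, T. and Netzer, T. (2019). Separability for mixed states with operator Schmidt rank two. *Quantum* **3**, 203.

De las Cuevas, G., Schuch, N., Pérez-García, D. and Cirac, J. I. (2013). Purifications of multipartite states: limitations and constructive methods. *New J. Phys.* **15**, 123021.

Dutta, S. and Faulkner, T. (2021). A canonical purification for the entanglement wedge cross-section. *J. High Energy Phys.* **03**, 178.

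Frenkel, P. E. (2023). Integral formula for quantum relative entropy implies data processing inequality. *Quantum* **7**, 1102.

Guth Jarkovský, J., Molnár, A., Schuch, N. and Cirac, J. I. (2020). Efficient description of many-body systems with matrix product density operators. *PRX Quantum* **1**, 010304.

Hirche, C. and Tomamichel, M. (2024). Quantum Rényi and $f$-divergences from integral representations. *Comm. Math. Phys.* **405**, 208.

Masak, T., Sarkar, S. and Panaretos, V. M. (2020). Separable expansions for covariance estimation. arXiv:2007.12175.

Matsumoto, K. and Kimura, G. (2018). Information storing yields a point-asymmetry of state space in general probabilistic theories. arXiv:1802.01162.

Müller-Lennert, M., Dupuis, F., Szehr, O., Fehr, S. and Tomamichel, M. (2013). On quantum Rényi entropies: a new generalization and some properties. *J. Math. Phys.* **54**, 122203.

Phillips, R. S. and Sarason, L. (1968). Elliptic-parabolic equations of the second order. *J. Math. Mech.* **17**, 891–917.

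Powers, R. T. and Størmer, E. (1970). Free states of the canonical anticommutation relations. *Comm. Math. Phys.* **16**, 1–33.

Scalet, S. O., Alhambra, Á. M., Styliaris, G. and Cirac, J. I. (2021). Computable Rényi mutual information: area laws and correlations. *Quantum* **5**, 541.

Stucchi, G., Cirac, J. I., Trivedi, R. and Styliaris, G. (2026). Structure and classification of matrix product quantum channels. arXiv:2603.19866.

Terhal, B. M., Horodecki, M., Leung, D. W. and DiVincenzo, D. P. (2002). The entanglement of purification. *J. Math. Phys.* **43**, 4286–4298.

Wolf, M. M., Verstraete, F., Hastings, M. B. and Cirac, J. I. (2008). Area laws in quantum systems: mutual information and correlations. *Phys. Rev. Lett.* **100**, 070502.
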